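\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Pointed Hopf algebras of dimension $p^2q$]{A short proof of the classification of pointed Hopf algebras of dimension $p^2q$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes. We give a short proof of R.~Xiong's classification of pointed Hopf algebras of dimension $p^2q$ over an algebraically closed field of characteristic $p$. The proof uses no Hochschild cohomology, no Diamond Lemma and no earlier classification of Hopf algebras or Nichols algebras. It condenses the $69$ entries of the original list into $15$ presentations. It also corrects the list: in two entries the condition $q\mid p-1$ must be relaxed to $q\mid p^2-1$.
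\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic $p>0$ and $q\neq p$ is a prime. We are concerned with the pointed Hopf algebras over $\K$ of dimension $p^2q$.

Several neighbouring problems were solved earlier. X.~Wang classified the connected Hopf algebras of dimension $p^2$ \cite{W}; L.~Wang and X.~Wang did the same for the pointed ones \cite{WW}; V.~C.~Nguyen and X.~Wang studied dimension $p^3$ \cite{NW}; S.~Scherotzke determined the pointed Hopf algebras of rank one that are generated by the first term of the coradical filtration \cite{S}.

Dimension $p^2q$ was treated by R.~Xiong \cite{X}, whose proof is the only one we know. It follows the Lifting Method \cite{AS}. It relies on the classifications of Nichols algebras of rank two \cite{HW} and of restricted Lie algebras of dimension two \cite{W}, on the Hochschild cohomology of coalgebras \cite{SO}, and on a long case analysis with overlap computations. We keep the Lifting Method and replace the rest by four short arguments.
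\begin{itemize}
\item The augmentation filtration of $\gr H$ shows that $q$ divides the number of group-like elements. A count of monomials then determines the braiding.
\item When the diagram is a quantum plane, the skew-primitive elements span a graded Lie algebra closed under $p$-th powers. One argument covers all actions and coactions.
\item When the diagram is not a Nichols algebra, $H^*$ is generated by idempotents and one more element. The missing generator of $H$ is then a member of a dual basis.
\item The coproduct of the $p$-th power of this generator is found by differentiating the polynomial $((u+v)^p-u^p-v^p)/p$ over $\Z$.
\end{itemize}
The outcome is the following.

\begin{thm}[Theorem \ref{thm:main}]
Let $H$ be a pointed Hopf algebra over $\K$ of dimension $p^2q$ that is not a group algebra. Then $H$ has one of the presentations {\rm A1--A3, B1--B8} (Definitions \ref{def:A} and \ref{def:B}) when its group-like and skew-primitive elements generate it, and one of the presentations {\rm C1--C4} (Definition \ref{def:C}) when they do not.
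\end{thm}

This is \cite[Theorem 1.1]{X} with one necessary correction. Entries (5) and (8) of \cite[Proposition 5.5]{X} are listed there for $q\mid p-1$, but they exist whenever $q\mid p^2-1$. So the printed list misses two Hopf algebras when $q$ is an odd divisor of $p+1$, and agrees with ours in all other cases; see Sec.~\ref{sub:compare}. We also show that every presentation occurs, and we determine the isomorphisms. The further results of \cite{X}, on other dimensions, are not considered here.

Some devices are borrowed. The translations $x\mapsto x+s(1-a)$ are used throughout \cite{X}, and Jacobson's formula is applied to coproducts in \cite{W,NW,X}. Our use of the augmentation filtration imitates Quillen's for group algebras \cite{Q}. The independence of ordered monomials is a familiar argument, see \cite[Sec.~3]{AS}. Lemma \ref{lem:y} is in essence the presentation of a basic algebra by its quiver, cf.~\cite{CHYZ}; the graded dual of a diagram of rank one is used in a related way in \cite[Lemma 5.1]{X26}.

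Sec.~\ref{sec:pre} lists the textbook facts we need and finds the possible diagrams. Sec.~\ref{sec:N} treats the diagrams that are Nichols algebras and Sec.~\ref{sec:nonN} the remaining ones. In Sec.~\ref{sec:main} we deduce the theorem, prove its converse and compare the result with \cite{X}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Conventions}
From now on $H$ is a pointed Hopf algebra of dimension $p^2q$, with group $G$ of group-like elements and coradical filtration $\{H_n\}$, and $H\neq\K G$. We write $\hG=\operatorname{Hom}(G,\K^\times)$, with unit $\epsilon$, and
\[
\Pp_a=\{z\in H\mid \Delta(z)=z\ot1+a\ot z\},\qquad a\in G.
\]
Brackets are ordinary commutators, and $D_b(w)=[w,b]$.

\subsection{Standard facts}
\begin{itemize}
\item[(F1)] A sub-bialgebra of a finite-dimensional Hopf algebra $K$ is a Hopf subalgebra, and its dimension divides $\dim K$ \cite{NZ}.

\item[(F2)] We have $\gr H=R\#\K G$, where the \emph{diagram} $R=\bigoplus_n R(n)$ is a connected graded Hopf algebra in the category of Yetter--Drinfeld modules over $G$. Its space of primitive elements is $V:=R(1)=\bigoplus_aV_a\neq0$. Here $V_a=\Pp_a/\K(1-a)$, and $G$ acts by conjugation \cite{AS}, \cite[Theorem 5.4.1]{M}. If $J$ is the Jacobson radical of $H^*$, then $J^{n+1}=H_n^\perp$ \cite[Proposition 5.2.9]{M}.

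\item[(F3)] A finite-dimensional Hopf algebra over $\K$ generated by primitive elements is a restricted enveloping algebra, so its dimension is a power of $p$ \cite[Theorem 6.11]{MM}.

\item[(F4)] In any $\K$-algebra, $D_{b^p}=D_b^p$. If $w$ lies in a commutative $D_b$-stable subalgebra, then Jacobson's formula \cite[pp.~186--187]{J} reduces to
\[
(b+w)^p=b^p+w^p+D_b^{p-1}(w).
\]

\item[(F5)] Let $F$ be a $p$-semilinear endomorphism of a finite-dimensional $\K$-space. The space is the direct sum of a stable subspace on which $F$ is nilpotent and a subspace spanned by fixed vectors (Fitting's lemma and \cite[Ch.~V, Theorem 13]{J}).
\end{itemize}

\subsection{Weights}
A \emph{weight} is an element $\gamma=(a,\chi)$ of the group $Z(G)\times\hG$ such that $\chi(a)=1$. We regard $Z(G)$ and $\hG$ as subgroups of this product. Powers of weights are weights, and if $|G|=q$ the set of weights is $G\cup\hG$. The elements of $H$ \emph{of weight $\gamma$} are those of
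\[
L_\gamma=\{z\in\Pp_a\mid hzh^{-1}=\chi(h)z\text{ for all }h\in G\}.
\]
Likewise, a vector of $V_a$ has weight $\gamma$ if $G$ acts on it through $\chi$. If $|G|=q$, every such vector lifts to $L_\gamma$ by Maschke's theorem. We write $\bar z$ for the class in $V$ of $z\in\Pp_a$.

Put $t_\gamma=1-a$ if $\chi=\epsilon$, and $t_\gamma=0$ otherwise. Then
\[
L_\gamma\cap\K G=\K t_\gamma,\qquad t_\gamma^p=t_{\gamma^p},\qquad z^p\in L_{\gamma^p}\ \text{ for }z\in L_\gamma,
\]
the last because $z$ commutes with $a$.

\begin{lem}\label{lem:norm}
Let $N\in\{p,p^2\}$, and let $z\in L_\gamma\setminus\K G$ satisfy $z^N\in\K z+\K G$. After rescaling $z$ and adding a multiple of $t_\gamma$, either $z^N=0$, or $z^N=z$ and $\gamma^N=\gamma$.
\end{lem}
\begin{proof}
Rescale so that $z^N-\lambda z\in\K G$ with $\lambda\in\{0,1\}$. If $\lambda=1$, comparing weights in $V$ gives $\gamma^N=\gamma$, so $t_\gamma^N=t_\gamma$. In either case $z^N-\lambda z=\mu t_\gamma^N$ for some $\mu\in\K$. Adding $st_\gamma$ to $z$ turns $\mu$ into $\mu+s^N-\lambda s$, which vanishes for some $s\in\K$.
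\end{proof}

\subsection{The possible diagrams}

\begin{pro}\label{pro:diagram}
One of the following holds.
\begin{itemize}
\item[(a)] $|G|=pq$, $V$ is spanned by one vector $v$, which has a weight, and $\{v^i\}_{0\le i<p}$ is a basis of $R$.
\item[(b)] $|G|=q$, $V$ has a basis $x_1,x_2$ whose weights lie both in $G$ or both in $\hG$, and $\{x_1^ix_2^j\}_{0\le i,j<p}$ is a basis of $R$.
\item[(c)] $|G|=q$ and $V$ is spanned by one vector, which has a weight.
\end{itemize}
\end{pro}
\begin{proof}
Suppose that $G$ is a $p$-group, possibly trivial. Then the augmentation ideal of $\K G$ is nilpotent, and hence so is the augmentation ideal $I$ of $\gr H$. The graded Hopf algebra $\bigoplus_n I^n/I^{n+1}$ has dimension $p^2q$ and is generated by $I/I^2$, which consists of primitive elements. This contradicts (F3). So $(|G|,\dim R)$ is $(pq,p)$ or $(q,p^2)$.

Choose $a$ with $V_a\neq0$, and let $v\in V_a$ be any eigenvector of $a$, with eigenvalue $\zeta$. In $R$ we have $\Delta(v^m)=\sum_i\binom mi_{\!\zeta}\,v^i\ot v^{m-i}$. If $\zeta\neq1$, then $\zeta$ has order $q$ and $q\mid\ord(a)$. In that case $v^m\neq0$ for $m<q$, while $v^q$ is primitive, hence zero. So $a$ and $v$ generate a Hopf subalgebra of $\gr H$ of dimension $q\ord(a)$. This is a multiple of $q^2$, contrary to (F1). Therefore $\zeta=1$, and $v^m\neq0$ for $m<p$. If $\dim R=p$, it follows that $V=\K v$, so $a$ is central and (a) holds.

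Now let $|G|=q$. By the above, $V$ has a basis $x_1,\dots,x_n$ of vectors of weights $(a_i,\chi_i)$. For $r\in R$ write the component of $\Delta(r)$ in $V\ot R$ as $\sum_i x_i\ot\partial_i(r)$. Then $\partial_i(x_j)=\delta_{ij}$, and
\[
\partial_i(rr')=\partial_i(r)r'+\chi_i(h)\,r\,\partial_i(r')\quad\text{if $r$ has $G$-degree $h$.}
\]
In particular,
\begin{equation}\label{eq:partial}
\partial_i(x_i^mw)=m\,x_i^{m-1}w\quad\text{if $w$ is a polynomial in the $x_j$ with $j\neq i$.}
\end{equation}
By induction on the number of variables, the monomials $x_1^{m_1}\cdots x_n^{m_n}$ with all $m_i<p$ are linearly independent. So $n\le2$, and $n=1$ gives (c).

If $n=2$, these monomials form a basis of $R$. Hence $\ker\partial_1$ is spanned by powers of $x_2$, and is stable under $\partial_2$. It contains $x_2x_1-\chi_1(a_2)x_1x_2$, which $\partial_2$ sends to $(1-\chi_1(a_2)\chi_2(a_1))x_1$. Thus $\chi_1(a_2)\chi_2(a_1)=1$. If $a_1=a_2=1$, both weights lie in $\hG$. If, say, $a_1\neq1$, then $\chi_1=\epsilon$, so $\chi_2(a_1)=1$ and $\chi_2=\epsilon$; both weights then lie in $G$.
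\end{proof}

In cases (a) and (b), $H$ is generated by $G$ and arbitrary lifts of a basis of $V$.

All presentations below are over $\K G$. Prescribing the weight of a generator prescribes both its coproduct and its commutation rule with $G$. Each presented algebra is spanned by the $p^2q$ monomials $x^ih$ or $x^iy^jh$, where $0\le i,j<p$ and $h\in G$. So, to identify $H$ with one of them, it is enough to find generators of $H$ with the stated coproducts and relations.

\section{Diagrams that are Nichols algebras}\label{sec:N}

\subsection{Diagrams of dimension $p$}

\begin{defi}\label{def:A}
Let $|G|=pq$. The presentations of type A have one generator $x$.
\begin{itemize}
\item[A1.] $x$ has weight $\alpha$, and $x^p=0$.
\item[A2.] $x$ has weight $\alpha$ with $\alpha^p=\alpha$, and $x^p=x$.
\item[A3.] $G=\langle g\rangle$, $x\in\Pp_{g^n}$, $[g,x]=g(1-g^n)$ and $x^p=x$. Here $n\in\{1,q,p\}$, and $n=p$ is allowed only if $q\mid p-1$.
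\end{itemize}
\end{defi}

\begin{pro}\label{pro:A}
In case {\rm(a)}, $H$ is of type {\rm A}.
\end{pro}
\begin{proof}
Let $\alpha=(a,\chi)$ be the weight of $v$. If $v$ lifts to $x\in L_\alpha$, then $x^p\in L_{\alpha^p}\subset\K x+\K G$, and Lemma \ref{lem:norm} gives A1 or A2.

Suppose that it does not. Then $a\neq1$, so $G$ has nontrivial centre and is cyclic. Choose a generator $g$ with $a=g^n$, $n\in\{1,q,p\}$. Conjugation by $g$ on the plane $\Pp_a$ fixes $1-a$ and is not diagonalizable. Hence some $x\in\Pp_a\setminus\K G$ satisfies $gxg^{-1}=x+1-a$. That is, $D_x(g)=g(1-a)$, and so $D_x(a)=n(a-a^2)$.

We need the identity $D_x^{p-1}(a)=n^{p-1}(a-a^p)$, known from \cite{S,WW}. To prove it, embed $\K[X]$ in $\K[[z]]$ by $X=\sum_{i\ge0}z^i$. The derivation $(X-X^2)\,d/dX$ becomes $-z\,d/dz$, whose $(p-1)$-st power sends $X$ to $\sum_{p\nmid i}z^i=X-X^p$, as required. Now (F4), with $b=x\ot1$ and $w=a\ot x\in\K G\ot\K[x]$, gives
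\begin{equation}\label{eq:A1}
x^p-n^{p-1}x\in\Pp_{a^p}.
\end{equation}

If $n\neq p$, then $n^{p-1}=1$ in $\K$ and $a^p\neq a$, so $x^p-x=\mu(1-a^p)$ for some $\mu\in\K$. If $n=p$, then $a$ commutes with $x$ and $x^p=\lambda x+\mu(1-a^p)$. Conjugating this by $g$ gives $1-a^p=\lambda(1-a)$. As $a$ has order $q$, we get $\lambda=1$ and $a^p=a$, that is, $q\mid p-1$.

In all cases $x^p-x=\mu(1-a^p)$ and $D_x^{p-1}(a)=a-a^p$. By (F4), the element $x_s=x+s(1-a)$ satisfies
\begin{equation}\label{eq:A2}
x_s^p-x_s=x^p-x+(s^p-s)(1-a^p).
\end{equation}
Replacing $x$ by $x_s$, where $s^p-s=-\mu$, gives A3.
\end{proof}

\subsection{Quantum planes and their liftings}

\begin{defi}\label{def:B}
Let $|G|=q$. The presentations of type B have generators $x,y$ of weights $\alpha,\beta$, which lie both in $G$ or both in $\hG$, and the following relations.
\[
\begin{array}{c|ccc|l}
 & [x,y] & x^p & y^p & \text{conditions}\\ \hline
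\text{B1} & 0 & 0 & 0 & \\
\text{B2} & 0 & x & 0 & \alpha^p=\alpha\\
\text{B3} & 0 & y & 0 & \alpha^p=\beta\\
\text{B4} & 0 & x & y & \alpha^p=\alpha,\ \beta^p=\beta\\
\text{B5} & 0 & y & x & \alpha^p=\beta,\ \beta^p=\alpha,\ \alpha\neq\beta\\
\text{B6} & y & x & 0 & \alpha=1\\
\text{B7} & y+1-\beta & x & 0 & \alpha=1,\ \beta\in G,\ \beta\neq1\\
\text{B8} & 1-\alpha\beta & 0 & 0 & \alpha,\beta\in G,\ \alpha\beta\neq1
\end{array}
\]
\end{defi}

\begin{pro}\label{pro:B}
In case {\rm(b)}, $H$ is of type {\rm B}.
\end{pro}
\begin{proof}
Lift $x_1,x_2$ to $x\in L_\alpha$ and $y\in L_\beta$. Let $\Gamma=\hG$ if $\alpha,\beta\in\hG$, and $\Gamma=G$ otherwise. The $G$-component of each element of $\Gamma$ is central in $H$. Hence $[L_\gamma,L_\delta]\subset L_{\gamma\delta}$ for $\gamma,\delta\in\Gamma$, and
\[
L:=\sum_{\gamma\in\Gamma}L_\gamma=\K x\oplus\K y\oplus T,\qquad T:=\sum_{\gamma\in\Gamma}\K t_\gamma,
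\]
is a Lie algebra with $T$ central and $L/T=V$. If $[x,y]\neq0$, its centre is exactly $T$.

\textbf{Case 1:} $[x,y]=0$. The $p$-th power induces a $p$-semilinear map $F$ on $V$, which sends weight $\gamma$ to weight $\gamma^p$. We claim that $x,y$ can be chosen so that
\[
\text{(i) } F\bar x\in\K\bar x,\ F\bar y\in\K\bar y,\qquad\text{or}\qquad\text{(ii) } F\bar x=\bar y,\ F\bar y\in\K\bar x,
\]
with $F\bar y=0$ in (ii) if $\alpha=\beta$. If $\alpha=\beta$, all vectors of $V$ have weight $\alpha$, and the claim follows from (F5). If $\alpha\neq\beta$ and (i) fails, we may swap and rescale so that $F\bar x=\bar y$. Then $\alpha^p=\beta$, so $\beta^p\neq\beta$ and $F\bar y\in\K\bar x$.

In situation (i), apply Lemma \ref{lem:norm} with $N=p$ to $x$ and to $y$. Up to a swap, this gives B1, B2 or B4. In situation (ii), apply it with $N=p^2$ to $x$, and replace $y$ by $x^p$. This gives B3 or B5.

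\textbf{Case 2:} $0\neq[x,y]\in T$. Then $[x,y]$ is a nonzero multiple of $t_{\alpha\beta}$, and $D_x^2=D_y^2=0$ on $L$. By (F4), $x^p$ and $y^p$ are central in $L$, so they lie in $T$. Lemma \ref{lem:norm} makes them zero, and rescaling $x$ gives B8.

\textbf{Case 3:} $[x,y]\notin T$. This commutator has a weight and spans $[L,L]$. Take it as the new $y$, and as $x$ one of the old generators that is independent of it modulo $T$. After rescaling $x$ we have $[x,y]=y$, so $\alpha=1$. On $L$ we have $D_x^p=D_x$ and $D_y^2=0$. Hence $x^p-x\in L_1\cap T=0$ and $y^p=\mu t_\beta^p$ for some $\mu\in\K$. If $y^p=0$, this is B6. Otherwise rescale $y$ so that $\mu=1$; replacing $y$ by $y-t_\beta$ then gives B7.
\end{proof}

\section{Diagrams that are not Nichols algebras}\label{sec:nonN}

Consider the polynomial
\[
W(u,v)=\frac{(u+v)^p-u^p-v^p}{p}=\sum_{i=1}^{p-1}\frac{(p-1)!}{i!\,(p-i)!}\,u^iv^{p-i}\in\Z[u,v].
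\]

\begin{defi}\label{def:C}
Let $|G|=q$. The presentations of type C have a generator $x$ of weight $\alpha=(a,\chi)$ and a generator $y$ with
\begin{equation}\label{eq:y}
\Delta(y)=y\ot1+a^p\ot y+W(x\ot1,\,a\ot x),\qquad hyh^{-1}=\chi(h)^py\quad(h\in G),
\end{equation}
subject to the following relations.
\[
\begin{array}{c|ccc|l}
 & [x,y] & x^p & y^p & \text{conditions}\\ \hline
\text{C1} & 0 & 0 & 0 & \\
\text{C2} & 0 & 0 & x & \alpha^{p^2}=\alpha\\
\text{C3} & 0 & x & y & \alpha^p=\alpha\\
\text{C4} & 1-a^{p+1} & 0 & x-(1-a^{p+1})^{p-1}x & a\neq1,\ q\mid p-1,\ q\nmid p+1
\end{array}
\]
\end{defi}

For the rest of this section we are in case (c). Lift a generator of $V$ to $x\in L_\alpha$, where $\alpha=(a,\chi)$. Then
\begin{equation}\label{eq:L}
L_\alpha=\K x+\K t_\alpha,\qquad L_\gamma=\K t_\gamma\quad\text{for }\gamma\neq\alpha.
\end{equation}
By Lemma \ref{lem:norm} we may assume that $x^p=0$, or that $x^p=x$ and $\alpha^p=\alpha$. The Hopf subalgebra $A$ generated by $G$ and $x$ contains $H_1$ and has the basis $\{x^nh\mid 0\le n<p,\ h\in G\}$. As $\dim A=pq$, the group-like and skew-primitive elements do not generate $H$.

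\subsection{The second generator}

\begin{lem}\label{lem:y}
There is an element $y$ satisfying \eqref{eq:y} that generates $H$ together with $A$.
\end{lem}
\begin{proof}
The basis $d_{n,h}=x^nh/n!$ of $A$, where $n<p$, satisfies
\begin{equation}\label{eq:d}
\Delta(d_{n,h})=\sum_{i+j=n}d_{i,a^jh}\ot d_{j,h}.
\end{equation}
We extend it to a basis of $H$ with the same property. In terms of the dual basis of $A^*$, put $e_h=d_{0,h}^*$ and $\tau=\sum_hd_{1,h}^*$. By \eqref{eq:d}, the $e_h$ are orthogonal idempotents with sum $1$, and
\[
\tau e_h=e_{ah}\tau,\qquad \tau^ne_h=d_{n,h}^*\quad(n<p),\qquad \tau^p=0.
\]
The restriction $H^*\to A^*$ is a surjective algebra map whose kernel lies in $H_1^\perp=J^2$. Lift the $e_h$ to orthogonal idempotents of $H^*$ with sum $1$. Lift $\tau$, and replace the lift by $\sum_he_{ah}\tau e_h$. Then $\tau\in J$, and $\tau e_h=e_{ah}\tau$ holds in $H^*$.

The elements $\tau^ne_h$ span a subalgebra that maps onto $H^*/J^2$, so they span $H^*$. It follows that $J^n=\tau^nH^*$, and that $J^n/J^{n+1}$ is spanned by the $q$ elements $\tau^ne_h$. By (F2) this quotient has dimension $q\dim R(n)$, so these elements form a basis of it unless it is zero. Therefore $\{\tau^ne_h\mid 0\le n<p^2,\ h\in G\}$ is a basis of $H^*$, and $\tau^{p^2}=0$. The dual basis $\{d_{n,h}\}$ of $H$ extends the given basis of $A$. It satisfies \eqref{eq:d}, because $\tau^ie_k\,\tau^je_h=\delta_{k,a^jh}\,\tau^{i+j}e_h$.

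Since $(p-1)!=-1$ in $\K$, the element $y_0=-d_{p,1}\notin A$ has the coproduct required in \eqref{eq:y}. So does each $\chi(h)^{-p}hy_0h^{-1}$, and hence so does their average $y$ over $h\in G$. Thus $y$ satisfies \eqref{eq:y}. Moreover $y\notin A$, because $y-y_0\in\Pp_{a^p}\subset A$. By (F1), the sub-bialgebra generated by $A$ and $y$ is $H$.
\end{proof}

\subsection{Lifting the relations}

\begin{pro}\label{pro:C}
In case {\rm(c)}, $H$ is of type {\rm C}.
\end{pro}
\begin{proof}
Take $y$ as in Lemma \ref{lem:y}. Since $\chi(a)=1$, the element $a$ is central in $H$. Put
\[
c=[x,y],\qquad u=x\ot1,\qquad v=a\ot x,\qquad D=D_{y\ot1+a^p\ot y}.
\]
Then $Du=c\ot1$ and $Dv=a^{p+1}\ot c$. As $\Delta(x)=u+v$ commutes with $W(u,v)$, we have $\Delta(c)=Du+Dv$, and so $c\in L_{\alpha^{p+1}}$. By \eqref{eq:L}, $c$ lies in the commutative algebra $\K[a,x]$. Hence $[x^p,y]=px^{p-1}c=0$, so $c\neq0$ forces $x^p=0$. Also, $\K[a,x]\ot\K[a,x]$ is $D$-stable, and (F4) gives
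\begin{equation}\label{eq:yp}
\Delta(y^p)=y^p\ot1+a^{p^2}\ot y^p+W(u^p,v^p)+D^{p-1}W(u,v).
\end{equation}

We claim that $c\in\K t_{\alpha^{p+1}}$. If not, \eqref{eq:L} shows that $\alpha=1$ and $c=\lambda x$ with $\lambda\neq0$. Then $x^p=0$, and $DW=p\lambda W=0$ because $W$ is homogeneous of degree $p$. So $y^p$ is primitive and lies in $\K x$. This contradicts $[x,y^p]=\lambda^px$.

In particular $c$ is central, so $D^2u=D^2v=0$. In $\Z[u,v,u',v']$, the derivation $D=u'\partial_u+v'\partial_v$ satisfies $D^{p-1}(u^p)=p!\,(u')^{p-1}u$, and likewise for $v$ and $u+v$. Therefore
\[
D^{p-1}W(u,v)=(p-1)!\,\bigl((u'+v')^{p-1}(u+v)-(u')^{p-1}u-(v')^{p-1}v\bigr).
\]
Specialize $u'=Du$ and $v'=Dv$; the first term in the bracket becomes $\Delta(c^{p-1}x)$. Then \eqref{eq:yp} says that $Y:=y^p+c^{p-1}x$ satisfies
\begin{equation}\label{eq:Y}
\Delta(Y)=Y\ot1+a^{p^2}\ot Y+W(u^p,v^p).
\end{equation}
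Note that adding an element of $L_{\alpha^p}$ to $y$ preserves both \eqref{eq:y} and $c$.

\textbf{Case 1:} $x^p=x$. Then $c=0$, $\alpha^p=\alpha$ and $W(u^p,v^p)=W(u,v)$, so $y^p-y\in L_\alpha$. The map $z\mapsto z^p-z$ is surjective on $L_\alpha$, since $x^p=x$ and $t_\alpha^p=t_\alpha$. Adding a suitable $z\in L_\alpha$ to $y$ gives C3.

\textbf{Case 2:} $x^p=0$. Then $Y\in L_{\alpha^{p^2}}$. After adding a multiple of $t_{\alpha^p}$ to $y$ we have $Y=\nu x$, where $\nu=0$ unless $\alpha^{p^2}=\alpha$. The rescaling $(x,y)\mapsto(sx,s^py)$ preserves \eqref{eq:y}, and multiplies $c$ by $s^{p+1}$ and $\nu$ by $s^{p^2-1}$. If $c=0$, this gives C1 or C2.

If $c\neq0$, rescale so that $c=1-a^{p+1}$; here $a\neq1$ and $q\nmid p+1$. Taking the commutator of $Y=\nu x$ with $y$ gives $c^p=\nu c$, that is,
\[
1-a^{p(p+1)}=\nu(1-a^{p+1}).
\]
As $a^{p+1}$ has order $q$, it follows that $\nu=1$ and $q\mid p-1$. This is C4.
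\end{proof}

\section{Main results}\label{sec:main}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $H$ be a pointed Hopf algebra over $\K$ of dimension $p^2q$ that is not a group algebra. Then $H$ is of type {\rm A} or {\rm B} when its group-like and skew-primitive elements generate it, and of type {\rm C} when they do not.
\end{thm}
\begin{proof}
We have seen that these elements generate $H$ in cases (a) and (b) of Proposition \ref{pro:diagram}, and that they do not in case (c). Apply Propositions \ref{pro:A}, \ref{pro:B} and \ref{pro:C}.
\end{proof}

\subsection{Existence and isomorphism classes}
The next two results show that the theorem is sharp.

\begin{pro}\label{pro:exist}
Each presentation of type {\rm A}, {\rm B} or {\rm C} defines a pointed Hopf algebra of dimension $p^2q$ with group $G$. It falls under case {\rm(a)}, {\rm(b)} or {\rm(c)}, respectively.
\end{pro}
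\begin{proof}
In type A, ignore $y$ in what follows. Let $U$ be the algebra obtained by omitting the relations for $x^p$ and $y^p$. It is an Ore extension of $\K G$ or of the commutative algebra $\K G[y]$, or else the smash product of $\K G$ with the enveloping algebra of a two-dimensional Lie algebra. So it has the basis $\{x^iy^jh\mid i,j\ge0,\ h\in G\}$.

The prescribed coproducts make $U$ a bialgebra. Indeed, they respect the relations with $G$, and $[\Delta x,\Delta y]=[x,y]\ot1+b\ot[x,y]$, where $b$ is the $G$-component of $\alpha\beta$ or of $\alpha^{p+1}$. This is also the coproduct of the prescribed value of $[x,y]$. Coassociativity in type C is the identity $W(u,v)+W(u+v,w)=W(v,w)+W(u,v+w)$.

Let $r_1=x^p-\cdots$ and $r_2=y^p-\cdots$ be the omitted relators. They commute with $x$ and $y$ by (F4); in C4 use also that $c=[x,y]$ satisfies $c^p=c$. They are eigenvectors for conjugation by $G$; in A3 use \eqref{eq:A2} with $s=1$. Comparing terms of highest total degree in $x,y$ shows that the elements $r_1^mr_2^nx^iy^jh$ with $i,j<p$ form a basis of $U$. Those with $m+n>0$ span the ideal $(r_1,r_2)$, which therefore has codimension $p^2q$.

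The element $r_1$ is skew-primitive, and $r_2$ is skew-primitive modulo $r_1$. In A3 and in type C this follows from \eqref{eq:A1} and \eqref{eq:Y}, whose derivations are valid in $U$; in the other cases the relators have weights. Hence $U/(r_1,r_2)$ is a bialgebra. Giving $x$ degree $1$ and $y$ degree $p$ defines a coalgebra filtration that starts with $\K G$. So the quotient is pointed with group $G$, and is a Hopf algebra \cite[Lemmas 5.3.4 and 5.2.10]{M}.

It remains to see that type C does not fall under (b). If it did, we could take $x_1=\bar x$. By \eqref{eq:y}, $y$ lies in $H_p$, and its class in $R(p)$ is sent by $\partial_1$ to $x_1^{p-1}$. But in case (b), \eqref{eq:partial} shows that $x_1^{p-1}$ is not in the image of $\partial_1$.
\end{proof}

\begin{pro}\label{pro:iso}
Two of these Hopf algebras are isomorphic if and only if they have the same label and the same data up to an isomorphism of groups. The data are $n$ in {\rm A3}; $\alpha$ in {\rm A1}, {\rm A2} and type {\rm C}; and the pair $(\alpha,\beta)$ in type {\rm B}, taken unordered in {\rm B1}, {\rm B4}, {\rm B5} and {\rm B8}.
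\end{pro}
\begin{proof}
Sufficiency is clear: to reverse an unordered pair, exchange $x$ and $y$, with a sign in B8. Conversely, $G$ and $V$ determine the type and the unordered weights.

In type A, the label A3 means that $G$ is not diagonalizable on $\Pp_a$, and then $n=pq/\ord(a)$. The map induced on $V$ by the $p$-th power separates A1 from A2. It also separates C3 from C1, C2 and C4.

In type B we use the Lie algebra $L$ from the proof of Proposition \ref{pro:B}. It is abelian exactly in B1--B5. These five are separated by the ranks of $F$ and $F^2$ and by whether $F$ preserves weights; in B2 and B3, $\beta$ is the weight of $\ker F$. Among the other three, $[L,L]\subset T$ only in B8, and the $p$-th power vanishes on $[L,L]$ only in B6.

In type C, the subalgebra generated by $a,x,y$ is an invariant: it is $H$ if $a\neq1$, and the irreducible component of $1$ if $a=1$. It is noncommutative only in C4, and all its $p$-th powers lie in $\K G$ in C1 but not in C2.
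\end{proof}

\subsection{Comparison with the original list}\label{sub:compare}
The entries of \cite{X} are obtained by choosing generators of $G$ and $\hG$. Below, $\chi$ is any nontrivial character, and $g$ is a suitable generator of $G$ when $G$ is cyclic.

Type A gives \cite[Proposition 5.2]{X}. The presentation A3 with $n=1,q,p$ gives entries 7, 9, 12. For A1 and A2, note that a nonabelian group of order $pq$ has trivial centre, and that $\Z_q\rtimes\Z_p$ has no nontrivial character. The weights and entries are as follows.
\[
\begin{array}{c|cccccc|cc|c}
G & \multicolumn{6}{c|}{\Z_{pq}} & \multicolumn{2}{c|}{\Z_p\rtimes\Z_q} & \Z_q\rtimes\Z_p\\
\alpha & 1 & \chi & (g^q,\chi) & g & g^q & g^p & 1 & \chi & 1\\ \hline
\text{A1} & 1 & 3 & 5 & 6 & 8 & 10 & 13 & 15 & 17\\
\text{A2} & 2 & 4 & - & - & - & 11 & 14 & 16 & 18
\end{array}
\]

Type B gives \cite[Proposition 5.3]{X}. The weights lie in $\hG$ for entries 6--21 and in $G$ for entries 22--41.
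\[
\begin{array}{c|c|c|c|c}
 & \alpha=\beta=1 & \text{exactly one is }1 & \alpha=\beta\neq1 & 1,\alpha,\beta\text{ distinct}\\ \hline
\text{B1} & 1 & 6,\ 22 & 11,\ 29 & 15,\ 34\\
\text{B2} & 2 & 7,\ 8,\ 23,\ 24 & 12,\ 30 & 16,\ 17,\ 35,\ 36\\
\text{B3} & 3 & - & 13,\ 31 & 18,\ 19,\ 37,\ 38\\
\text{B4} & 4 & 9,\ 25 & 14,\ 32 & 20,\ 39\\
\text{B5} & - & - & - & 21,\ 41\\
\text{B6} & 5 & 10,\ 26 & - & -\\
\text{B7} & - & 28 & - & -\\
\text{B8} & - & 27 & 33 & 40
\end{array}
\]

Type C gives \cite[Proposition 5.5]{X}. The presentations C1--C3 are entries 1--3 for $\alpha=1$, entries 4--6 for $\alpha=\chi$, and entries 7--9 for $\alpha=g$; C4 is entry 10. All conditions on $p$ and $q$ agree with ours, except in entries 5 and 8 of this last list.

\begin{rmk}
Entries 5 and 8 are C2 with $\alpha\neq1$. They carry the condition $q\mid p-1$ in \cite{X}, because the proof of \cite[Theorem 4.14]{X} allows the term $x$ in $y^p$ only when $\alpha^p=\alpha$. But $y^p$ has weight $\alpha^{p^2}$, so the right condition is $q\mid p^2-1$. By Propositions \ref{pro:exist} and \ref{pro:iso}, two isomorphism classes are missing from the printed list when $q$ is an odd divisor of $p+1$.

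The smallest example has $p=2$, $q=3$ and dimension $12$. With $\zeta$ a primitive cube root of unity and $g$ group-like, it is
\[
\K\langle g,y\rangle/(g^3-1,\ y^4,\ gy-\zeta yg),\qquad \Delta(y)=y\ot1+1\ot y+y^2\ot y^2.
\]
\end{rmk}

\begin{rmk}
The number of isomorphism classes of type C is $10$ if $q$ is an odd divisor of $p-1$, $9$ if $q=2$, $7$ if $q$ is an odd divisor of $p+1$, and $5$ otherwise.
\end{rmk}

\end{document}
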